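# Fourier formulas for variance-optimal hedging beyond integrable transforms, with sharp rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di Tella, Haubold and Keller-Ressel showed that the Galtchouk–Kunita–Watanabe (GKW) decomposition commutes with the Fourier representation of a claim, if the representing measure is finite and certain measurability conditions hold. We remove the measurability conditions and replace finiteness by a weighted condition. The weight is the hedging error of a single Fourier mode. We prove that it decays polynomially in a large class of continuous stochastic volatility models, and we find its exact order in the Heston and 3/2 models. As a result, the formulas for the residuals and their covariances converge absolutely for digital options, and often for all square-integrable transforms. We also find the exact order of the best semi-static hedging error of a variance swap with $n$ options.

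## 1. Introduction

### 1.1 Setting

We work on $[0,T]$ under the usual conditions, with $\mathcal F_0$ trivial. The price process $S$ is an $\mathbb R^m$-valued locally square-integrable martingale. Every complex claim $\eta\in L^2=L^2(\mathcal F_T)$ has a GKW decomposition
$$\mathbb E[\eta\mid\mathcal F_t]=\mathbb E\eta+\vartheta^\eta\cdot S_t+L^\eta_t .$$
Write $\Lambda\eta=L^\eta_T$. The operator $\Lambda$ is an orthogonal projection with kernel $\{c+\vartheta\cdot S_T:c\in\mathbb C,\ \vartheta\in L^2(S)\}$. Brackets are complex bilinear.

Let $X_T$ be an $\mathcal F_T$-measurable vector in $\mathbb R^d$. Call $R\in\mathbb R^d$ *admissible* if $\mathbb E e^{2R\cdot X_T}<\infty$. Throughout, $z=R+iu$. Let $\vartheta(z)$ and $L(z)$ be the GKW components of $e^{z\cdot X_T}$, and put
$$\ell_R(u)=\|L(R+iu)_T\|_2 .$$

### 1.2 Known results

The Fourier approach is due to Hubalek, Kallsen and Krawczyk [7] for Lévy models and to Kallsen and Pauwels [8] for affine models. Some of their formulas hold as principal values.

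The general interchange theorem is due to Di Tella, Haubold and Keller-Ressel [3, Theorems 4.6, 4.8 and 4.9 of the arXiv version]. It expresses strategies, residuals and residual covariations as Fourier integrals for claims $\eta=\int e^{z\cdot X_T}\zeta(du)$. It assumes that $\zeta$ is **finite** and that several processes are jointly measurable.

Chatziandreou and Karbach [2] extend this theory to several assets. Di Tella, Keller-Ressel and Ongarato [5] verify its hypotheses in the rough Heston model. Wang and Wang [13, Theorem 3.5] use a Bochner condition of the form $\int\|e^{z\cdot X_T}\|_2\,|\zeta|(du)<\infty$. On a vertical line this is again finiteness of $\zeta$, which forces the payoff function to be continuous.

The best hedge of a variance swap with $n$ options is studied numerically in [4, 5]. Purely static replication by linear splines converges at order $n^{-2}$; see [10]. To my knowledge, neither a decay estimate for $\ell_R$ nor the rate of the semi-static problem was previously known.

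### 1.3 New results

Let $\zeta$ be a complex Radon measure on $\mathbb R^d$, possibly of infinite variation. We say that $\zeta$ *represents* $\eta$ on the admissible line $R$ if there are Borel functions $k_N\to1$ pointwise, with $|k_N|\le1$ and $\int|k_N|\,d|\zeta|<\infty$, such that
$$\eta_N:=\int k_N(u)e^{z\cdot X_T}\zeta(du)\longrightarrow\eta\quad\text{in }L^2 .$$
The case $k_N\equiv1$ is that of [3].

**Theorem 1 (interchange).** In every model of Section 1.1 the following hold.

(a) On admissible lines, $\vartheta(z)$ and $\langle L(z_1),L(z_2)\rangle$ have jointly predictable versions, and $L(z)$ has a jointly optional version.

(b) If $\zeta$ represents $\eta$, then $\vartheta^\eta=\lim_N\int k_N(u)\vartheta(z)\,\zeta(du)$ in $L^2(S)$. Also $\vartheta^\eta=\int\vartheta(z)\,\zeta(du)$ almost everywhere on the set where this integral converges absolutely. That set has full measure if $\zeta$ is finite.

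(c) If in addition
$$\int\ell_R(u)\,|\zeta|(du)<\infty,\tag{I}$$
then $L^\eta=\int L(z)\,\zeta(du)$. For two such claims, possibly on different lines,
$$\langle L^{\eta^1},L^{\eta^2}\rangle=\iint\langle L(z_1),L(z_2)\rangle\,\zeta^1(du_1)\zeta^2(du_2),$$
$$\mathbb E[L^{\eta^1}_TL^{\eta^2}_T]=\iint\mathbb E[L(z_1)_TL(z_2)_T]\,\zeta^1(du_1)\zeta^2(du_2).$$
These integrals converge absolutely. The identities between processes hold up to indistinguishability.

Since $\ell_R$ is bounded, Theorem 1 contains the interchange theorem of [3]. Condition (I) is exactly absolute convergence of $\int L(z)_T\,\zeta(du)$ in $L^2$. The proof of Theorem 1 is short. The main work is to determine how much weaker (I) is than finiteness of $\zeta$.

In the remaining results $m=d=1$, $S=e^X$ and $dS=S\sqrt V\,dW$, with $W$ a Brownian motion.

**Theorem 2 (decay without Markov structure).** Let $V$ be positive and progressively measurable. Let $\alpha\in(0,1]$ and $0<\theta\ne1+\alpha$, and let $p_1,p_2,p_3\in[2,\infty]$ satisfy $\sum 1/p_i\le1/2$. Suppose that
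$$\sup_t\|S_t^R\|_{p_1}<\infty,\qquad\|V_t-V_s\|_{p_2}\le C|t-s|^\alpha,\qquad\sup_t\|V_t^{-\theta}\|_{p_3}<\infty .$$
Then $\ell_R(u)=O(|u|^{-\gamma})$, where $\gamma=2\alpha\min\{1,\theta/(1+\alpha)\}$.

For example, in the rough Bergomi model with Hurst index $\alpha$ we get $\gamma=2\alpha$ for $0\le R<1/2$. There $V_t$ is lognormal, and we can take $p_1=1/R$ because $\mathbb ES_t\le S_0$.

Next we take the two models treated in the arXiv version of [3]. Let
$$dV=b(V)\,dt+\varsigma(V)\,dB,\qquad B=\rho W+\bar\rho W^\perp,\qquad\bar\rho=\sqrt{1-\rho^2}>0,$$
where $(W,W^\perp)$ is a planar Brownian motion. With $V_0,\lambda,\kappa,\sigma>0$, the models are:

- **Heston:** $b(v)=\lambda(\kappa-v)$ and $\varsigma(v)=\sigma\sqrt v$. Put $\nu=2\lambda\kappa/\sigma^2$.
- **3/2:** $b(v)=v(\lambda-\kappa v)$ and $\varsigma(v)=\sigma v^{3/2}$.

As in [3], we assume in these two models that $S$ is a square-integrable martingale. For $N\ge2$ put
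$$w(N)=\begin{cases}N^{-\nu/2}&\text{Heston with }\nu<2,\\ N^{-1}\sqrt{\log N}&\text{Heston with }\nu=2,\\ N^{-1}&\text{Heston with }\nu>2,\text{ and 3/2.}\end{cases}$$

**Theorem 3 (the exact weight).** In both models, for every admissible $R$,
$$\ell_R(u)\asymp w(|u|)\qquad(|u|\ge2).$$
Hence (I) holds if and only if $\int_{|u|\ge2}w(|u|)\,|\zeta|(du)<\infty$.

**Corollary 4.** Let $R$ be admissible, $f\in L^2(\mathbb R)$, $\eta=e^{RX_T}f(X_T)$ and $\zeta(du)=(2\pi)^{-1}\hat f(u)\,du$.

(i) Suppose $f$ is integrable, has bounded variation, and takes the midpoint value at its jumps. Under the hypotheses of Theorem 2 or Theorem 3, $\zeta$ represents $\eta$ and (I) holds. This covers digital options.

(ii) In the Heston and 3/2 models, $\zeta$ represents $\eta$ for every $f\in L^2(\mathbb R)$. In the 3/2 model, (I) holds for every such $f$. In the Heston model, (I) holds for every such $f$ if and only if $\nu>1$.

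Now consider the best root-mean-square error for a variance swap with $n$ options,
$$\varepsilon_n=\inf\Big\|\langle X\rangle_T-c-\vartheta\cdot S_T-\sum_{i=1}^nv_i(K_i-S_T)^+\Big\|_2 .$$
The infimum is over all $c$, $\vartheta\in L^2(S)$, weights $v_i$ and strikes $K_i>0$. By put–call parity, allowing calls changes nothing.

**Theorem 5 (the exact semi-static rate).** In the Heston and 3/2 models,
$$\varepsilon_n\asymp n^{-2}w(n).$$
If instead $S$ is a square-integrable martingale and the hypotheses of Theorem 2 hold for $R=\pm r$ with some $r\in(0,1)$, then $\varepsilon_n=O(n^{-2-\gamma})$.

In the Heston model the rate is therefore $n^{-2-\nu/2}$, $n^{-3}\sqrt{\log n}$ or $n^{-3}$, according as $\nu<2$, $\nu=2$ or $\nu>2$.

**Corollary 6.** In the Heston and 3/2 models, the space of semi-static outcomes
$$\{\vartheta\cdot S_T+h(X_T):\ \vartheta\in L^2(S),\ h(X_T)\in L^2\}$$
is not closed in $L^2$.

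Acciaio, Larsson and Schachermayer [1] showed non-closedness, in a stronger sense, in specially constructed models. Corollary 6 shows that $L^2$-closedness already fails in standard ones.

**Remark.** The decay can fail when $S$ jumps. Let $X$ be a Lévy process with Gaussian variance $\sigma^2>0$ and finite Lévy measure $\Pi\neq0$, such that $S=e^X$ is a square-integrable martingale. The unhedged fraction of the variance of $e^{iuX_T}$ is the squared sine of the angle between $(iu\sigma,e^{iux}-1)$ and $(\sigma,e^x-1)$ in $\mathbb C\oplus L^2(\Pi)$. Hence $\ell_0(u)^2\to J/(\sigma^2+J)>0$, where $J=\int(e^x-1)^2\,\Pi(dx)$.

Below, $c$ and $C$ are positive constants. They may depend on the model, $T$ and $R$, but not on frequencies, scales or strikes.

## 2. Proof of Theorem 1

Put $Q=\sum_i\langle S^i\rangle$ and write $\langle S^i,S^j\rangle=\Sigma^{ij}\cdot Q$. We choose strategies with values in the range of $\Sigma$. For strategies, "almost everywhere" refers to $\mathbb P\otimes dQ$.

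For square-integrable martingales $M,M'$, the Doob and Kunita–Watanabe inequalities give
$$\big\|\sup_t|M_t|\big\|_2\le2\|M_T\|_2,\qquad\mathbb E\int_0^T|d\langle M,M'\rangle|\le2\|M_T\|_2\|M'_T\|_2.\tag{1}$$

**(a)** We follow the method of Stricker and Yor [12]. The map $u\mapsto e^{z\cdot X_T}$ is uniformly continuous into $L^2$. Rounding to fine lattices therefore gives Borel maps $u\mapsto[u]_j$ with countable range such that
$$\|e^{(R+i[u]_j)\cdot X_T}-e^{(R+iu)\cdot X_T}\|_2\le2^{-j}\quad\text{for all }u.$$
Evaluated at the rounded parameters, the three families have the required joint measurability.

For fixed parameters the approximation errors are summable in $j$. So the strategies converge almost everywhere. By (1), the residuals and brackets converge uniformly in $t$, almost surely. Define each version as the pointwise limit where it exists, and as zero elsewhere.

The set of pairs $(\omega,u)$ where the residuals converge uniformly in $t$ is product measurable, because the approximants are càdlàg. By Fubini's theorem, almost surely the path of $L(z)$ is càdlàg for $|\zeta|$-almost every $u$. The same holds for the brackets.

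**(b)** The claim $\eta_N$ is a Bochner integral in $L^2$. Bounded linear maps commute with Bochner integrals. Also, the Bochner integral of a jointly measurable family in an $L^p$ space equals its pointwise integral, which converges absolutely almost everywhere. Hence
$$\vartheta^{\eta_N}=\int k_N\,\vartheta(z)\,d\zeta,\qquad L^{\eta_N}=\int k_N\,L(z)\,d\zeta,$$
the second integral being taken in the Hilbert space $\mathcal H^2$ of square-integrable martingales.

Since $\eta_N\to\eta$, we have $\vartheta^{\eta_N}\to\vartheta^\eta$ in $L^2(S)$, and almost everywhere along a subsequence. Where $\int|\vartheta(z)|\,d|\zeta|<\infty$, dominated convergence identifies the limit. If $\zeta$ is finite, then $\vartheta(z)$ is itself Bochner integrable, so this set has full measure.

**(c)** By (I) and dominated convergence, $L^\eta=\int L(z)\,d\zeta$ as a Bochner integral in $\mathcal H^2$. Evaluation at $t$ is a bounded linear map into $L^2$. By (1), the bracket at $t$ is a bounded bilinear map into $L^1$. This gives both process identities almost surely for each fixed $t$. Taking expectations gives the covariance formula.

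By (1) and (I), the random variables
$$\int\sup_t|L(z)_t|\,d|\zeta|\qquad\text{and}\qquad\iint\int_0^T|d\langle L(z_1),L(z_2)\rangle|\;d|\zeta^1|\,d|\zeta^2|$$
are integrable. So the integrals converge absolutely and have càdlàg paths. Indistinguishability follows. ∎

For finite $\zeta$, the same argument applied to $\vartheta(z)\cdot S$ gives the stochastic Fubini identity of [3]. If the brackets have jointly measurable time densities, the last bound justifies interchanging the time integral as well.

## 3. Upper bounds

Put $\beta=(z^2-z)/2$ and $\tau=T-t$. Since $\ell_R$ is bounded, we may assume that $|u|$ is large. Then $|\beta|\le u^2$ and $\operatorname{Re}\beta\le-u^2/4$.

### 3.1 Proof of Theorem 2

We use a Black–Scholes hedge with a misspecified variance, in the spirit of [6]. We forecast the remaining variance by the realised variance over the preceding window of equal length. For $t\ge T/2$ set
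$$a_t=\int_{2t-T}^tV_s\,ds,\qquad F_t=\exp(zX_t+\beta a_t).$$
Then $a_T=0$ and $\dot a_t=V_t-2V_{2t-T}$ for almost every $t$. For $0<\delta\le T/2$, Itô's formula gives
$$e^{zX_T}=F_{T-\delta}+\int_{T-\delta}^TzF_t\,\frac{dS_t}{S_t}+2\beta\int_{T-\delta}^TF_t\,(V_t-V_{2t-T})\,dt .$$

We have $|F_t|\le S_t^R$. Also $\sup_t\|V_t\|_{p_2}<\infty$, because $V_0$ is constant. By Hölder's inequality $\mathbb E\int|F|^2V\,dt<\infty$, so $\Lambda$ annihilates the stochastic integral.

Next, $|F_t|\le CS_t^R\min\{1,(u^2a_t)^{-\theta}\}$. Jensen's inequality gives
$$(a_t/\tau)^{-\theta}\le\tau^{-1}\int_{t-\tau}^tV_s^{-\theta}\,ds,$$
so $\|a_t^{-\theta}\|_{p_3}\le C\tau^{-\theta}$. The Hölder and Minkowski inequalities now yield
$$\ell_R(u)\le C(u^2\delta)^{-\theta}+Cu^2\int_0^\delta\tau^\alpha\min\{1,(u^2\tau)^{-\theta}\}\,d\tau .$$
If $\theta>1+\alpha$, take $\delta=T/2$ to obtain $C|u|^{-2\alpha}$. If $\theta<1+\alpha$, the right side is at most $C(u^2\delta)^{-\theta}(1+u^2\delta^{1+\alpha})$. Taking $\delta=|u|^{-2/(1+\alpha)}$ gives $C|u|^{-2\alpha\theta/(1+\alpha)}$. ∎

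In the next two subsections we use that $S^*:=\sup_tS_t^R\in L^2$ for admissible $R$. This follows from Doob's inequality: $S^R$ is a submartingale if $R\notin[0,1]$, and $S^R\le1+S$ otherwise.

### 3.2 The upper bound in the 3/2 model

Now put $a_t=V_t(e^{\lambda\tau}-1)/\lambda$. Then $a_T=0$ and
$$da=-V\,dt-\kappa aV\,dt+\sigma a\sqrt V\,dB .$$
For constants $\xi,\mu$, the process $Z=\exp(\xi X+\mu a)$ satisfies
$$\frac{dZ}Z=\xi\,\frac{dS}S+\sigma\mu a\sqrt V\,dB+V\Big[\frac{\xi^2-\xi}2-\mu+(\rho\sigma\xi-\kappa)\mu a+\frac{\sigma^2}2(\mu a)^2\Big]dt.\tag{2}$$

Let $G=\exp(RX-u^2a/8)$, so that $0\le G\le S^*$. For fixed real $\xi$, the last two terms in the square bracket are bounded below as a function of the real variable $\mu a$. So for large $|u|$ the drift of $G$ is at least $u^2GV/10$, and the drift of $G^2$ is at least $u^2G^2V/10$.

Let $A$ be the increasing part of $G$. Integration by parts gives $\frac12\mathbb EA_s^2\le\mathbb E[G_sA_s]$ at stopping times $s$ up to which $G$ and $A$ are bounded. Hence $\|A_T\|_2\le2\|S^*\|_2$. By localisation, the increasing part of $G^2$ has expectation at most $\|S^*\|_2^2$. Therefore
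$$\Big\|\int_0^TGV\,dt\Big\|_2\le Cu^{-2},\qquad\mathbb E\int_0^TG^2V\,dt\le Cu^{-2}.\tag{3}$$

Apply (2) to $F=\exp(zX+\beta a)$, for which $F_T=e^{zX_T}$. The first two terms in the square bracket cancel, and $|F|\,|\beta a|^j\le CG$ for $j=0,1,2$. By (3):

- the $dS$-integrand lies in $L^2(S)$;
- the $dB$-integral has norm at most $C/|u|$;
- the $dt$-integral is bounded by $C|u|\int_0^TGV\,dt$, whose norm is at most $C/|u|$.

Thus $\ell_R(u)\le C/|u|$.

### 3.3 The upper bound in the Heston model

We use the affine transform formula [9]. If $\mathbb E|e^{zX_t+\xi V_t}|<\infty$, then the solution of
$$\psi'=\tfrac12\sigma^2\psi^2-(\lambda-\rho\sigma z)\psi+\tfrac12(z^2-z),\qquad\psi_0=\xi,\tag{4}$$
exists on $[0,t]$, and for $s\le t$,
$$\mathbb E[e^{zX_t+\xi V_t}\mid\mathcal F_s]=\exp\Big(zX_s+\psi_{t-s}V_s+\lambda\kappa\int_0^{t-s}\psi\Big).$$

**Step 1: the Riccati solution.** Take $\xi=0$ and put $p=-\operatorname{Re}\psi$. Then
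$$p'=\tfrac12(\sigma\operatorname{Im}\psi+\rho u)^2+\tfrac12(\bar\rho^2u^2+R-R^2)-(\lambda-\rho\sigma R)p-\tfrac12\sigma^2p^2 .$$
For small $c$ and large $|u|$, this gives $p'\ge cu^2$ whenever $|p|\le c|u|$. Since $p_0=0$,
$$p_\tau\ge c\min\{u^2\tau,|u|\}.\tag{5}$$

Write (4) as $\psi'=(\frac12\sigma^2\psi-\lambda+\rho\sigma z)\psi+\beta$. The coefficient of $\psi$ has real part at most $|\rho\sigma R|$, so $|\psi_\tau|\le Cu^2\tau$.

By (5), $\int_0^\tau p\ge c(|u|\tau-1)$. So $H_t:=\mathbb E[e^{zX_T}\mid\mathcal F_t]$ satisfies
$$|H_t|\le C\exp(RX_t-p_\tau V_t-c|u|\tau).\tag{6}$$
This step only needs $\mathbb Ee^{RX_T}<\infty$.

**Step 2: small variance.** We claim that
$$\mathbb Ee^{2RX_t-rV_t}\le C(1+rt)^{-\nu}\qquad(r\ge0,\ t\le T).\tag{7}$$
Let $\psi^0$ and $\psi^r$ solve (4) with $z$ replaced by $2R$, starting from $0$ and $-r$ respectively. Their difference $\Delta=\psi^0-\psi^r$ satisfies
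$$\Delta'=k\Delta-\tfrac12\sigma^2\Delta^2,\qquad\Delta_0=r,\qquad k=\sigma^2\psi^0-\lambda+2\rho\sigma R .$$
The function $k$ is bounded on $[0,T]$ and does not depend on $r$. The solution is $\Delta=2y'/(\sigma^2y)\ge0$, where
$$y_t=1+\tfrac12\sigma^2r\int_0^te^{\int_0^sk}\,ds\ge1+crt .$$
So the left side of (7) equals $y_t^{-\nu}e^{-\Delta_tV_0}\,\mathbb Ee^{2RX_t}$. This proves (7).

**Step 3: the residual.** Itô's formula gives $dL(z)=\bar\rho\sigma\psi_\tau H\sqrt V\,dW^\perp$. Using (6), (7) and $ve^{-2pv}\le p^{-1}e^{-pv}$, we get
$$\ell_R(u)^2\le C\int_0^T\frac{u^4\tau^2}{p_\tau}\big(1+p_\tau(T-\tau)\big)^{-\nu}e^{-c|u|\tau}\,d\tau .$$
By (5), the range $\tau\le1/|u|$ contributes at most
$$Cu^{-2}\int_0^{|u|}r(1+r)^{-\nu}\,dr\le Cw(|u|)^2 .$$
The range $1/|u|\le\tau\le T/2$ contributes at most
$$C|u|^{3-\nu}\int_0^\infty\tau^2e^{-c|u|\tau}\,d\tau\le C|u|^{-\nu}\le Cw(|u|)^2 .$$
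The range $\tau\ge T/2$ is exponentially small in $|u|$. This completes the upper bound in Theorem 3.

## 4. Lower bounds

This section concerns the Heston and 3/2 models. Put $I_t=\int_0^tV_s\,ds$. The process $V$ is a functional of $B$. Given $B$, the variable $X_t$ is Gaussian with variance $\bar\rho^2I_t$.

Let $\mathcal A$ be the generator of $(X,V)$ and put $D=\partial_x^2+\partial_x$. The formal adjoint of $\mathcal A$ is
$$\mathcal A^*q=\tfrac v2Dq+\partial_v(\mathcal Bq),\qquad\mathcal Bq=\rho\sqrt v\,\varsigma\,\partial_xq+\tfrac12\partial_v(\varsigma^2q)-bq .$$

**Lemma 7.** For $t\in[T/2,T]$, the pair $(X_t,V_t)$ has a density $\pi(t,x,v)$. Uniformly in such $t$ and in $x\in[0,1]$:

- in the Heston model, $\pi\ge cv^{\nu-1}$ for $0<v\le1$;
- in the 3/2 model, $\pi\ge c$ for $1/2\le v\le1$.

*Proof.* In the 3/2 model $V$ stays in $(0,\infty)$ for all time. The laws solve $\partial_t\pi=\mathcal A^*\pi$ in distributions on $(0,\infty)\times\mathbb R\times(0,\infty)$. There $\mathcal A$ is elliptic with smooth coefficients. Interior parabolic regularity makes $\pi$ smooth, and the strong maximum principle makes it strictly positive. Compactness gives the bound.

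In the Heston model, the transition density of $V$ is the Poisson mixture of gamma densities
$$K_t(y,v)=\sum_{j\ge0}\frac{e^{-\mu}\mu^j}{j!}\,\frac{v^{\nu+j-1}e^{-v/\delta_t}}{\Gamma(\nu+j)\,\delta_t^{\nu+j}},\qquad\delta_t=\frac{\sigma^2(1-e^{-\lambda t})}{2\lambda},\quad\mu=\frac{ye^{-\lambda t}}{\delta_t}.$$
It is reversible with respect to $m(v)=v^{\nu-1}e^{-2\lambda v/\sigma^2}$. For $t\in[T/4,T]$ and bounded $v$, the formula gives $K_t(y,v)\le Cv^{\nu-1}$ for all $y$. It also gives $K_t(y,v)\ge cv^{\nu-1}$ for bounded $y$.

Let $t\in[T/2,T]$ and $v\le1$. Choose $M$ with $\mathbb P(I_{T/4}\ge1/M,\ V_{T/4}\le M)>0$. The Markov property gives
$$\mathbb P(I_t\ge1/M,\ V_t\in dv)\ge c_1v^{\nu-1}dv .$$
For $0<s<t$, reversibility gives
$$\frac{\mathbb E[V_s;V_t\in dv]}{dv}=\int K_s(V_0,y)\,y\,K_{t-s}(y,v)\,dy=\frac{m(v)}{m(V_0)}\int K_{t-s}(v,y)\,y\,K_s(y,V_0)\,dy .$$
Use the first integral if $s\le t/2$ and the second otherwise. In each case, apply the upper bound to the last kernel, and use that the mean of $V$ started at $v'$ is at most $v'+\kappa$. Integrating over $s$ yields $\mathbb E[I_t;V_t\in dv]\le C_1v^{\nu-1}dv$. By Markov's inequality,
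$$\mathbb P(1/M\le I_t\le2C_1/c_1,\ V_t\in dv)\ge\tfrac12c_1v^{\nu-1}dv .$$

Given $B$, the mean of $X_t$ is
$$X_0-\tfrac12I_t+\tfrac\rho\sigma(V_t-V_0-\lambda\kappa t+\lambda I_t).$$
On the event above this mean is bounded, and the conditional variance is bounded above and away from zero. So the conditional Gaussian density is bounded below on $[0,1]$. The joint density exists because $V_t$ has a density and $I_t>0$. ∎

The next inequality gives all our lower bounds.

**Lemma 8.** Let $N\ge2$. Let $g\in C_c^\infty(0,1)$ be complex valued, with $|g^{(j)}|\le N^j$ for $0\le j\le4$. Then every Borel function $h$ with $h(X_T)\in L^2$ satisfies
$$\|\Lambda h(X_T)\|_2\ge c\,N^{-2}w(N)\,\Big|\int_0^1h\,Dg\,dx\Big| .$$

*Proof.* We construct a stochastic integral $Y$ with respect to $W^\perp$ such that
$$\mathbb E[Y;X_T\in dx]=Dg(x)\,dx,\qquad\|Y\|_2\le CN^2/w(N).\tag{8}$$
Such a $Y$ is orthogonal to constants and to gains from trading in $S$. Hence
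$$\int h\,Dg\,dx=\mathbb E[Yh(X_T)]=\mathbb E[Y\,\Lambda h(X_T)],$$
and the lemma follows from the Cauchy–Schwarz inequality.

**Step 1: a compactly supported solution of a forced forward equation.** Fix $\phi_0,\phi_1\in C_c^\infty(1,2)$ with $\int v^i\phi_j(v)\,dv=\delta_{ij}$ for $i,j\in\{0,1\}$. Fix a smooth $\chi_0$ with $\chi_0(0)=1$ that vanishes on $[T/2,\infty)$.

For a variance level $y\in[1/N,1/2]$, put $\chi(t)=\chi_0(N^2y(T-t))$ and
$$q(t,x,v)=\chi(t)\,Dg(x)\,y^{-1}\phi_0(v/y)+2\chi'(t)\,g(x)\,y^{-2}\phi_1(v/y).$$
Then $\int q\,dv=\chi Dg$ and $\int vq\,dv=2\chi'g$. Therefore
$$\int\big(\partial_tq-\tfrac v2Dq\big)\,dv=0,\tag{9}$$
which is a form of Dupire's equation. Define
$$\Psi(t,x,v)=\mathcal Bq(t,x,v)-\int_0^v\Big(\partial_tq(t,x,v')-\frac{v'}2Dq(t,x,v')\Big)dv' .$$
Then $\partial_tq-\mathcal A^*q=-\partial_v\Psi$. By (9), $\Psi$ vanishes outside the box
$$0\le T-t\le T/(2N^2y),\qquad0<x<1,\qquad y<v<2y .$$
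This box has volume $T/(2N^2)$ and lies in $\{t\ge T/2,\ v\le1\}$.

We have $|q|\le CN^2/y$. In the derivatives needed here, $\partial_t$ costs a factor $N^2y$, $\partial_x$ a factor $N$, and $\partial_v$ a factor $1/y$. In both models, for $v\le1$,
$$\sqrt v\,\varsigma+\varsigma^2\le Cv,\qquad|(\varsigma^2)'|+|b|\le C .$$
Since $Ny\ge1$, it follows that
$$|\Psi|\le C\,\frac{N^2}y\,(Ny+1+N^2y^2)\le CN^4y .$$

**Step 2: the test variable.** In the 3/2 model take $y=1/2$. In the Heston model allow any $y\in[1/N,1/2]$. Define
$$Y_y=\int_0^T\frac{\Psi}{\bar\rho\,\varsigma\,\pi}(t,X_t,V_t)\,dW^\perp_t,$$
where the integrand is zero outside the box. By Lemma 7,
$$\|Y_y\|_2^2=\iiint\frac{|\Psi|^2}{\bar\rho^2\varsigma^2\pi}\le\begin{cases}CN^6y^{2-\nu}&\text{(Heston)},\\ CN^6&\text{(3/2)}.\end{cases}\tag{10}$$

For real $\xi$, let $U(t,x,v)=\mathbb E[e^{i\xi X_T}\mid X_t=x,V_t=v]$. By the explicit formulas in [3, Section 5], $U$ is smooth on the state space for $t<T$. It is bounded by 1, solves $\partial_tU+\mathcal AU=0$, and tends to $e^{i\xi x}$ as $t\uparrow T$.

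The $dW^\perp$-integrand of the martingale $U(t,X_t,V_t)$ is $\bar\rho\,\varsigma\,\partial_vU$. So the Itô isometry gives the absolutely convergent integral
$$\mathbb E[Y_ye^{i\xi X_T}]=\iiint\Psi\,\partial_vU .$$
For $t<T$, integration by parts gives
$$\frac d{dt}\iint Uq\,dx\,dv=\iint U(\partial_tq-\mathcal A^*q)\,dx\,dv=\iint\Psi\,\partial_vU\,dx\,dv .$$
Now $q(0,\cdot,\cdot)=0$ and $\int q(T,x,v)\,dv=Dg(x)$. Hence $\mathbb E[Y_ye^{i\xi X_T}]=\int e^{i\xi x}Dg\,dx$ for every $\xi$. By uniqueness of Fourier transforms, $Y_y$ satisfies the identity in (8). With (10), this settles the 3/2 model.

**Step 3: averaging over variance levels.** In the Heston model, let $y$ run over the numbers $2^{-j}$ in $[1/N,1/2]$. The variables $Y_y$ are orthogonal, because the intervals $(y,2y)$ are disjoint. Put
$$Z=\sum_yy^{\nu-2}\asymp N^2w(N)^2,\qquad Y=Z^{-1}\sum_yy^{\nu-2}\,Y_y .$$
As a convex combination of the $Y_y$, the variable $Y$ satisfies the identity in (8). By (10), $\|Y\|_2^2\le CN^6/Z\le CN^4/w(N)^2$. ∎

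**End of the proof of Theorem 3.** Fix a nonzero function $g_0\in C_c^\infty(0,1)$ with $g_0\ge0$ and $|g_0^{(j)}|\le1$ for $j\le4$. Take $N=|u|$, $h(x)=e^{zx}$ and $g(x)=c_0e^{-zx}g_0(x)$. Here $c_0>0$ is small enough, independently of $u$, for Lemma 8 to apply. Integration by parts gives
$$\int h\,Dg\,dx=c_0(z^2-z)\int g_0\,dx .$$
Since $|z^2-z|\ge u^2$, Lemma 8 yields $\ell_R(u)\ge cw(|u|)$. ∎

## 5. Proof of Corollary 4

Take $k_N(u)=e^{-u^2/(2N^2)}$. Then $\eta_N=e^{RX_T}f_N(X_T)$, where $f_N$ is the convolution of $f$ with the centred Gaussian density of variance $N^{-2}$.

**(i)** Here $f_N\to f$ boundedly and pointwise, so $\eta_N\to\eta$ in $L^2$. Moreover $|\hat f(u)|\le C/(1+|u|)$. Any polynomial decay of $\ell_R$ therefore gives (I).

**(ii)** We have $f_N\to f$ in $L^2(\mathbb R)$. To see that $\zeta$ represents $\eta$, it suffices to show that the measure $e^{2Rx}\,\mathbb P(X_T\in dx)$ has a bounded density.

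In the Heston model, apply (6) at $t=0$ with $2R$ in place of $R$. It shows that the Fourier transform of this measure is integrable.

In the 3/2 model, conditioning on $B$ bounds the density by $C\,\mathbb E[e^{2RX_T}I_T^{-1/2}]$. This is at most
$$C\,\mathbb Ee^{2RX_T}+C\,\mathbb E[e^{4RX_T};I_T\le1]^{1/2}\,\mathbb E[I_T^{-1}]^{1/2}.$$
The second expectation is finite because $\exp(4RX_t-(8R^2-2R)I_t)$ is a supermartingale. The third is finite because $I_T^{-1}\le T^{-2}\int_0^TV_t^{-1}dt$ and $1/V$ is a square-root diffusion.

Finally, by the Cauchy–Schwarz inequality and its converse, $\int_{|u|\ge2}w(|u|)|\hat f(u)|\,du$ is finite for all $f\in L^2(\mathbb R)$ exactly when $w\in L^2(2,\infty)$. This always holds in the 3/2 model. In the Heston model it holds exactly when $\nu>1$. ∎

## 6. Proof of Theorem 5

In both models $I_T$ has a finite exponential moment of some positive order [3, Section 5]. The Cauchy–Schwarz inequality and the exponential supermartingale give
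$$\mathbb ES_T^{-s}\le S_0^{-s}\big(\mathbb Ee^{(2s^2+s)I_T}\big)^{1/2}.$$
So $R=\pm r$ are both admissible for some $r\in(0,1)$.

By Neuberger's identity [11], $\langle X\rangle_T=2(X_0-X_T)+2\int_0^TdS/S$. Hence $\Lambda\langle X\rangle_T=-2\Lambda X_T$.

### Lower bound

We combine Lemma 8 with the classical bump-function argument for quadrature errors. Fix any $n$ strikes and weights. The optimal error for this basket is $\|\Lambda h(X_T)\|_2$, where
$$h(x)=-2x-\sum_iv_i(K_i-e^x)^+ .$$

Divide $(0,1)$ into $N=2n$ equal open intervals. At least $n$ of them contain no log-strike. On each such interval $(x_l,x_l+1/N)$ put $g(x)=g_0(N(x-x_l))$, and put $g=0$ elsewhere.

The operator $\partial_x^2-\partial_x$ annihilates $1$ and $e^x$. So $h''-h'=2$ on these intervals, whatever the weights are. Thus
$$\int h\,Dg\,dx=2\int g\,dx\ge\int g_0\,dx>0 .$$
Lemma 8 gives $\varepsilon_n\ge cn^{-2}w(n)$.

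### Upper bound

For the second assertion of the theorem, read $w(N)=N^{-\gamma}$ below. Put $w_2(N)=N^{-2}w(N)$. In all cases,
$$c(N/M)^2\le w_2(M)/w_2(N)\le C(N/M)^4\qquad(2\le M\le N).\tag{11}$$

**Step 1: reduction to quadrature.** Let $\Phi(k)=\Lambda(1-e^{X_T-k})^+$. This is the residual of $e^{-k}$ puts with strike $e^k$.

The integral $\frac1{2\pi}\int\frac{e^{zx}}{z(z-1)}\,du$ equals $(1-e^x)^+$ for $R=-r$, and $(1-e^x)^+-1$ for $R=r$. Since $\Lambda1=0$, on both lines we have
$$\Phi(k)=\frac1{2\pi}\int\frac{e^{-zk}\,L(z)_T}{z(z-1)}\,du,\qquad\frac{\ell_R(u)}{|z(z-1)|}\le Cw_2(2+|u|).\tag{12}$$
In particular, $\Phi$ is continuous into $L^2$ and $\|\Phi(k)\|_2\le Ce^{-r|k|}$.

The usual replication formula for the log contract reads
$$e^x-1-x=\int_{-\infty}^0(1-e^{x-k})^+dk+\int_0^\infty(e^{x-k}-1)^+dk .$$
At $x=X_T$, the truncated integrals increase to the left side and so converge in $L^2$. Applying $\Lambda$ and put–call parity gives
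$$\Lambda\langle X\rangle_T=2\int_{\mathbb R}\Phi(k)\,dk .$$
It remains to approximate this integral by a linear combination of $n$ values of $\Phi$.

**Step 2: local trapezoidal rules.** Choose $\chi\in C_c^\infty(-1,1)$ with $\sum_{j\in\mathbb Z}\chi(k-j)=1$, and put $\Phi_j(k)=\chi(k-j)\Phi(k)$. Use (12) with $R=r$ if $j\ge0$ and with $R=-r$ if $j<0$. Integration by parts gives
$$\Big|\int\chi(k-j)e^{-(z+i\xi)k}\,dk\Big|\le Ce^{-r|j|}(1+|u+\xi|)^{-6}.$$
By (11), $w_2(2+|u|)\le Cw_2(2+|\xi|)(1+|u+\xi|)^4$. Hence the Fourier transform of $\Phi_j$ satisfies
$$\|\hat\Phi_j(\xi)\|_2\le Ce^{-r|j|}\,w_2(2+|\xi|).$$
For integers $N\ge2$, Poisson summation and (11) now give
$$\Big\|\frac1N\sum_{l\in\mathbb Z}\Phi_j(l/N)-\int\Phi_j\Big\|_2\le\sum_{l\ne0}\|\hat\Phi_j(2\pi lN)\|_2\le Ce^{-r|j|}w_2(N).\tag{13}$$
This rule uses at most $2N$ strikes.

**Step 3: allocation of strikes.** For $M\ge2$ put $N_j=\lfloor Me^{-r|j|/5}\rfloor$.

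If $N_j\ge2$, use (13) with $N=N_j$. By (11), the error is at most $Ce^{-r|j|/5}w_2(M)$.

If $N_j<2$, omit $\Phi_j$. Then $e^{-r|j|/5}<2/M$, so the error is at most
$$Ce^{-r|j|}\le Ce^{-r|j|/5}M^{-4}\le Ce^{-r|j|/5}w_2(M).$$

Summing over $j$ gives a total error of at most $Cw_2(M)$ with at most $C_0M$ strikes, for a constant $C_0$. For large $n$, take $M=n/C_0$. Then $\varepsilon_n\le Cw_2(n)$. ∎

## 7. Proof of Corollary 6

A real subspace is closed exactly when its complexification is, so we work over $\mathbb C$. Let $\mathcal V=L^2(\sigma(X_T))$. The space of outcomes is the orthogonal sum $\ker\Lambda\oplus\Lambda\mathcal V$.

Suppose it is closed. Then $\Lambda\mathcal V$ is closed, and the open mapping theorem gives
$$\operatorname{dist}(\eta,\mathcal V\cap\ker\Lambda)\le C\|\Lambda\eta\|_2\qquad(\eta\in\mathcal V).\tag{14}$$

If $\Lambda h(X_T)=0$, Lemma 8 shows that $h''-h'=0$ in distributions on $(0,1)$. So on $(0,1)$ the function $h$ lies in the span of $1$ and $e^x$. By Lemma 7, the density of $X_T$ is bounded below on $(0,1)$.

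Now take $\eta=e^{iuX_T}$ and let $u\to\infty$. By the Riemann–Lebesgue lemma, the distance in $L^2(0,1)$ from $e^{iux}$ to that span tends to 1. So the left side of (14) stays bounded away from zero. The right side equals $C\ell_0(u)$, which tends to zero by Theorem 3. This is a contradiction. ∎
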